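\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\qed}{\quad$\square$\par\medskip}
\newcommand{\e}{\varepsilon}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\ls}{\lesssim}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\jt}{\langle t\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Nonlinear stability of the honeycomb for curvature flow with triple junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
We study the infinite regular hexagonal network under the curvature flow
with $120^\circ$ junctions. Its second variation has an infinite dimensional
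kernel and no spectral gap. We show that it is nevertheless nonlinearly
stable under uniformly small perturbations, which need neither decay nor be
periodic. More generally, it suffices that the strains at all dyadic length
scales have a small sum. The flow then exists for all time, and the cells
converge to those of a stationary network determined by their initial areas.
Finally, we prove that the honeycomb is unstable if the strain is only
uniformly small. Among networks with $N\times N$ cells per period, the
threshold for the loss of an edge is exactly of order $1/\log N$.

\section{Introduction}

Planar networks moving by their curvature are the classical model of grain
growth \cite{Mu}. Local existence is due to Bronsard and Reitich \cite{BR},
and we refer to \cite{INS,MNPS} for the later theory. By the law of von
Neumann and Mullins \cite{vN,Mu}, cells with fewer than six sides shrink and
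cells with more than six sides grow. The regular honeycomb is therefore the
basic example of an infinite polycrystal which does not coarsen, and one
would like to know whether it survives a small perturbation.

Stability is well understood for finite networks \cite{KL}. Garcke, Kohsaka
and \v{S}ev\v{c}ovi\v{c} \cite{GKS} proved that the linear criterion of
Ikota and Yanagida \cite{IY} implies nonlinear stability of a triod. Pluda
and Pozzetta \cite{PP} proved that every compact minimal network with fixed
end points is stable. Local minimality of such networks is shown in
\cite{FHLS}, and the isoperimetric property of the honeycomb and its
quantitative form in \cite{Ha,CM}. In the dynamical results the admissible
size of the perturbation depends on the network in an unspecified way. To
our knowledge it has remained open whether the infinite honeycomb is stable,
and how its basin of attraction on a torus depends on the number of cells.
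We answer both questions.

To formulate the problem, let $\tau_1=(1,0)$ and let $\tau_2,\tau_3$ be its
rotations by $\pm2\pi/3$. Let $\nu_j=\tau_j^\perp$ be the anticlockwise
rotation of $\tau_j$ by $\pi/2$, and let $\Lambda$ be the lattice generated
by the differences $\tau_j-\tau_k$. The honeycomb $\Gamma_*$ is the union of
the unit edges $e=[p,q]$ with $p\in\Lambda$ and $q=p+\tau_j$. We orient $e$
from $p$ to $q$ and write $\tau_e=\tau_j$, $\nu_e=\nu_j$. The three edges at
a vertex then all leave it or all enter it. The cells have centers
$c\in\Lambda-\tau_1$ and vertices $c\pm\tau_j$.

A network is a continuous map $X={\rm id}+U:\Gamma_*\to\mR^2$ which is a
regular $C^1$-curve on each edge. A prime denotes the derivative along the
edges of $\Gamma_*$. We look for networks $\Gamma_t=X(\Gamma_*,t)$ such that
\begin{align}
V&=\kappa &&\mbox{on each edge},\label{flow}\\
\sum_{e\ni v}T_e&=0 &&\mbox{at each vertex } v.\label{young}
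\end{align}
Here $T$ is the unit tangent, and $V$ and $\kappa$ are the velocity and the
curvature in the direction $N=T^\perp$. We measure the initial displacement
$U_0$ by a function $\omega:[1,\infty)\to(0,\infty)$ such that $\omega$ is
nonincreasing, $R\,\omega(R)$ is nondecreasing, and
\begin{equation}\label{modulus}
\|U_0'\|_\infty\le\omega(1),\qquad
|U_0(x)-U_0(x')|\le R\,\omega(R)\quad\mbox{for }|x-x'|\le R,\ R\ge1 .
\end{equation}
Thus $\omega(R)$ bounds the strain at the length scale $R$. The decisive
quantity is
\begin{equation}\label{dini}
\e=\sum_{k\ge0}\omega(2^k).
\end{equation}
If $\e$ is below an absolute constant, the flow is global, every cell stays
close to a regular hexagon, and the shapes of the cells converge uniformly
(Theorem~\ref{th:stable}). This covers all $U_0$ with
$\|U_0\|_\infty+\|U_0'\|_\infty$ small. On the other hand, there are
perturbations with all derivatives of $U_0$ arbitrarily small for which an
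edge collapses in finite time (Theorem~\ref{th:unstable}). A single curve
behaves differently, since every entire Lipschitz graph flows for all time
\cite{EH}. We control the shapes of the cells and not their absolute
positions, and we do not follow the flow past a collapse.

The strategy comes from \cite{GKS}. There the curvature, which obeys the
linearized junction conditions up to higher order terms, is estimated by an
energy method. The displacement is then recovered from the curvature at each
time by an inverse function argument. Both steps use the strict positivity
of the second variation, which fails for the honeycomb. We apply the first
step to the primitive of the curvature, the angle function, and we add the
conserved cell areas to the data of the second step. The angle function was
used for tree-like networks in \cite{INS}. We also use Moser's iteration
\cite{Mo} and a frequency decomposition of products as in \cite{Bo}. The
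unstable example is modelled on the failure of $C^2$-estimates for the
Poisson and Monge--Amp\`ere equations with continuous right hand side,
cf.~\cite{Wa}.

In Section~\ref{s:par} we choose a parameterization and prove local existence
for infinite networks. Section~\ref{s:lin} treats the linearized angle and
area conditions, and Section~\ref{s:uni} turns this into a nonlinear bound
for the displacement. The evolution equations are derived in
Section~\ref{s:gov}. They lead to the decay of the angle and to global
existence in Section~\ref{s:apriori}. Stability is proved in
Section~\ref{s:stab} and instability in Section~\ref{s:unstab}.

\section{Parameterization and local existence}\label{s:par}

We write $a\ls b$ if $a\le Cb$ with an absolute constant $C$. The small
absolute constant $\delta_0\in(0,\pi/12)$ will be fixed in
Lemma~\ref{l:curv}. The angle $\theta$ is defined by
\[
T=\cos\theta\,\tau_e+\sin\theta\,\nu_e ,
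\]
and we only consider networks with $|\theta|<\pi/6$. For these,
(\ref{young}) says precisely that $\theta$ is continuous at the vertices.

We call $X_0$ {\it admissible} if it satisfies (\ref{young}),
$\|U_0'\|_\infty\le\delta_0/2$ and $\sup_e\|U_0''\|_{L^2(e)}<\infty$. Then
$|\theta_0|\le2\|U_0'\|_\infty\le\delta_0$. The path distance in $\Gamma_*$
is comparable to the Euclidean distance, so $X_0$ is a bi-Lipschitz
embedding if $\delta_0$ is small.

We write each edge as a graph over its own direction,
\[
X=\xi\tau_e+\rho(\xi,t)\nu_e,\qquad \xi_e^-\le\xi\le\xi_e^+,\qquad
\xi_e^-=X(p)\cdot\tau_e,\quad \xi_e^+=X(q)\cdot\tau_e ,
\]
and set $\lambda_e=\xi_e^+-\xi_e^-$. Then $\rho_\xi=\tan\theta$ and
$\kappa=\theta_\xi\cos\theta$, and (\ref{flow}) reads $\rho_t=\theta_\xi$.
The velocity $z$ of a vertex has to satisfy $z\cdot N_e=\kappa_e$ on the
three adjacent edges. This is solvable if and only if $\sum\kappa_e=0$. We
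arrive at the system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
(\tan\theta)_t=\theta_{\xi\xi}&\mbox{for }\xi_e^-<\xi<\xi_e^+,\\[0.1cm]
\theta\mbox{ is continuous},\quad\sum_{e\ni v}\theta_\xi=0&\mbox{at each vertex }v,\\[0.1cm]
\partial_tX(v)=z(v):=\frac23\sum_{e\ni v}\kappa_eN_e&\mbox{at each vertex }v.
\end{array}\right.
\end{equation}
Conversely, given a solution of (\ref{sys}), put
$\rho=X(p)\cdot\nu_e+\int_{\xi_e^-}^\xi\tan\theta$. At both ends of $e$ we
have $z\cdot\nu_e-\tan\theta\,z\cdot\tau_e=\theta_\xi$. It follows that
$\rho_t=\theta_\xi$ and that $\rho(\xi_e^+)-X(q)\cdot\nu_e$ is constant in
time. So the curves fit together and solve (\ref{flow}), (\ref{young}).

By a {\it solution} we mean one with the following properties on compact
time intervals, uniformly in $e$. The numbers $\lambda_e$ and $1/\lambda_e$
are bounded, $\sup|\theta|<\pi/6$, and $\theta$ is bounded in
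$H^1_tL^2\cap L^2_tH^2$ as a function of $t$ and
$(\xi-\xi_e^-)/\lambda_e\in[0,1]$. Classical solutions with uniformly
bounded geometry belong to this class.

\begin{pr}[Local existence]\label{p:local}
Let $X_0$ satisfy (\ref{young}), $|\theta_0|\le\delta_0$ and
$\lambda_e+1/\lambda_e+\|\partial_\xi\theta_0\|_{L^2(e)}\le K$ for all $e$.
Then there is a unique solution on a time interval whose length depends only
on $K$.
\end{pr}
{\it Proof.}
Let $G$ be the metric graph with edges $[0,\lambda_e(0)]$. Fix a smooth
function $\varrho$ which equals $0$ near $0$ and $1$ near $1$, and substitute
\[
\xi=\xi_e^-(t)+x+(\lambda_e(t)-\lambda_e(0))\,\varrho(x/\lambda_e(0)),\qquad J=\xi_x .
\]
Since $J=1$ near the vertices, the vertex conditions on $G$ do not depend on
time. With $\gamma=\cos^2\theta_0$ the equation becomes
\[
\theta_t-\gamma\theta_{xx}=F(\theta):=
(J^{-2}\cos^2\theta-\gamma)\theta_{xx}+(J^{-1}\xi_t-J^{-3}J_x\cos^2\theta)\theta_x .
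\]
Here $J$ and $\xi_t$ are determined by $\theta$ through $z$ and its time
integral. On $(0,t_0)$, $t_0\le1$, we use the norm
\[
|||\theta|||=\sup_e\bigl(\|\theta_t\|_{L^2_tL^2(e)}+\|\theta\|_{L^2_tH^2(e)}
+\|\theta\|_{L^\infty_tH^1(e)}\bigr).
\]

For given $F$ and compactly supported data, the linear problem is solvable
because $\gamma\partial_x^2$ with the vertex conditions is self-adjoint in
$L^2(G,dx/\gamma)$. Let $w=\exp(-{\rm dist}_G(\cdot,x_0))$. Testing with
$w\theta/\gamma$ and $w\theta_t/\gamma$ and using Gronwall's lemma gives
\[
\sup_t\int_Gw(\theta^2+\theta_x^2)+\iint w(\theta_t^2+\theta_{xx}^2)
\le C_K\Bigl(\int_Gw(\theta_0^2+\theta_{0,x}^2)+\iint wF^2\Bigr).
\]
The weight $w$ is integrable, uniformly in $x_0$. By truncating the data we
obtain a unique solution with
$|||\theta|||\le C_K\sup_e(\|\theta_0\|_{H^1(e)}+\|F\|_{L^2_tL^2(e)})$.

Consider a ball of functions with initial value $\theta_0$. The inequality
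$\|u\|_\infty^2\le C_K\|u\|_{L^2}\|u\|_{H^1}$ on each edge shows that
$\|\theta-\theta_0\|_\infty$ and $\sup_v\|z(v)\|_{L^2(0,t_0)}$ are
$O(t_0^{1/4})$. The same bounds hold for differences of two such functions,
with the additional factor $|||\theta-\tilde\theta|||$. Hence $F$ and its
Lipschitz constant, as a map into $\sup_eL^2_tL^2(e)$, are $O(t_0^{1/4})$.
The contraction principle gives existence and uniqueness. \qed

From now on $X$ is the maximal solution with admissible initial data, and
$[0,t_{\max})$ is its interval of existence. On compact time intervals
$X-X_0$ is bounded, and it is continuous in $t$ in the supremum norm, as is
$\theta$. By uniqueness the flow preserves the periodicity of $U$.

\section{Linearization}\label{s:lin}

Linearizing (\ref{flow}), (\ref{young}) at $\Gamma_*$ as in
\cite[Section~3]{GKS} leads to the form $I_*[\phi,\phi]=\sum_e\int_e(\phi')^2$
on functions with $\sum_{e\ni v}\phi_e(v)=0$. This form vanishes on the
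variation which moves the six sides of one cell outwards by the same amount.
So its kernel is infinite dimensional, and long waves rule out a spectral
gap. However, these variations change the areas of the cells. We therefore
linearize the angles and the areas together.

For a vector field $U$ on the vertices we define
\begin{gather*}
m_e=(U(q)-U(p))\cdot\nu_e\quad\mbox{for }e=[p,q],\qquad
\dv U(c)=\sqrt3\sum_j\tau_j\cdot U(c+\tau_j),\\
\curl U(q)=\sum_{e\ni q}m_e=-\sum_j\nu_j\cdot U(q-\tau_j)\quad\mbox{for }q\in\Lambda+\tau_1 .
\end{gather*}
Both $\dv U$ and $\curl U$ involve only the values of $U$ on $\Lambda$. If
$U$ comes from a network, then
\begin{equation}\label{msin}
m_e=\int_e\sin\theta\,ds .
\end{equation}

We identify sequences on cosets of $\Lambda$ with sequences on $\Lambda$.
Let $D=(D_1,D_2)$ be the differences along a basis of $\Lambda$. Let $P_k$,
$k\ge0$, be the Fourier multipliers of a smooth dyadic partition of unity on
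the punctured dual torus, with $P_k$ supported at distance comparable to
$2^{-k}$ from the origin. The kernel of $P_k$ is rapidly decreasing at the
scale $2^k$. Let $B$ be the Banach space of bounded sequences $g$ with
\[
g=\sum_kP_kg,\qquad\|g\|_B:=\sum_k\|P_kg\|_\infty<\infty .
\]
For a bounded function $F$ of the edges, let $\partial F(c)$ be the sum of
$\pm F_e$ over the sides of the cell $c$, with the plus sign if $\nu_e$
points outwards. Opposite sides are lattice translates of each other and
carry opposite signs. So $\partial F$ is a sum of differences, and for
bounded $g$ and $F$ we have
\begin{equation}\label{diff}
\|P_kDg\|_\infty\ls2^{-k}\|g\|_\infty,\qquad
\|P_k\partial F\|_\infty\ls2^{-k}\|F\|_\infty,\qquad Dg,\ \partial F\in B .
\end{equation}
We measure vertex fields, modulo constants, by
\[
[U]=\sup_{e=[p,q]}|U(q)-U(p)|+\|D(U|_\Lambda)\|_B ,
\]
and $[U]<\infty$ includes the requirement $D(U|_\Lambda)\in B$. By
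(\ref{diff}) we have $[U]\ls\|U\|_\infty$.

\begin{lem}\label{l:lin}
If $[U]<\infty$, then $[U]\ls\|\dv U\|_B+\|\curl U\|_B+\|m\|_\infty$.
\end{lem}
{\it Proof.}
Let $a(\zeta)=\sum_j\tau_je^{i\zeta\cdot\tau_j}\in\mathbb{C}^2$. Up to
factors of constant modulus, the symbol of $(\dv,\curl)$ is the matrix with
rows $a$ and $\bar a^\perp$. It vanishes at $\zeta=0$, and its determinant is
\[
|a(\zeta)|^2=\sum_{j<k}\bigl(1-\cos\zeta\cdot(\tau_j-\tau_k)\bigr).
\]
On the dual torus this is comparable to the squared distance from the
origin. So the symbol of $D(\dv,\curl)^{-1}$ is smooth away from the origin,
and its derivatives of order $n$ are $O(|\zeta|^{-n})$. Its dyadic pieces
have kernels bounded in $\ell^1$, which gives
\[
\|P_kD(U|_\Lambda)\|_\infty\ls\|P_k\dv U\|_\infty+\|P_k\curl U\|_\infty .
\]
Since $\frac23\sum_j\nu_j\otimes\nu_j=I$, we have at the remaining vertices
\[
U(q)=\tfrac23\sum_j\bigl(U(q-\tau_j)\cdot\nu_j+m_{[q-\tau_j,q]}\bigr)\nu_j .
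\]
Hence $|U(q)-U(p)|\ls\|D(U|_\Lambda)\|_\infty+\|m\|_\infty$ on each edge. \qed

\section{Uniqueness of the stationary solution}\label{s:uni}

The area of the cell $c$ is $A(c)=\frac12\oint_{\partial c}X\wedge dX$, and
it equals $A_*=3\sqrt3/2$ for $\Gamma_*$. For vertex fields $U,W$, extended
affinely to the edges, set
\[
Q(U,W)(c)=\tfrac12\oint_{\partial c}U\wedge dW .
\]
This is symmetric in $U$ and $W$, and it does not change when constants are
added. The polygon with vertices $v+U(v)$ has area
$A_*+\oint_{\partial c}U\cdot n\,ds+Q(U,U)$, where $n$ is the outer normal.
The two outer normals at $c+\tau_j$ add up to $\sqrt3\,\tau_j$, so the
integral equals $\dv U+\frac12\partial m$. We obtain
\begin{equation}\label{area}
A=A_*+\dv U+Q(U,U)+\partial(\tfrac12m+\beta),
\end{equation}
where $\beta_e$ is the signed area between the edge and its chord. If the
edge lengths are at most $2$, then $|m_e|+|\beta_e|\ls\|\theta\|_\infty$.

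\begin{lem}\label{l:Q}
We have $Q(U,W)\in B$ and $\|Q(U,W)\|_B\ls[U][W]$.
\end{lem}
{\it Proof.}
If $Z$ is bounded, then $Q(Z,W)=\partial F$ with $F_e=-\frac12\int_eZ\wedge dW$.
Hence
\begin{equation}\label{Qb}
\|P_kQ(Z,W)\|_\infty\ls2^{-k}\|Z\|_\infty\sup_{[p,q]}|W(q)-W(p)| .
\end{equation}
Replacing $U(p+\tau_1)$ by $U(p)$ for all $p\in\Lambda$ changes $U$ by a
field bounded by $[U]$. By (\ref{Qb}) we may thus assume that
$U(p+\tau_1)=U(p)$, and likewise for $W$. We can then regard $U$ and $W$ as
sequences on $\Lambda$.

Let $g_i=\|P_iDU\|_\infty$ and $h_j=\|P_jDW\|_\infty$. Then
$\|P_iU\|_\infty\ls2^ig_i$ and $\|P_jW\|_\infty\ls2^jh_j$. As $Q$ is a local
bilinear expression in $DU$ and $DW$, it is the uniformly convergent sum of
the terms $Q_{ij}=Q(P_iU,P_jW)$. Put $l=\min\{i,j\}$. By (\ref{Qb}) and the
symmetry of $Q$ we have $\|P_kQ_{ij}\|_\infty\ls2^{l-k}g_ih_j$. The spectrum
of $Q_{ij}$ lies within $C2^{-l}$ of the origin, so $P_kQ_{ij}=0$ for
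$k<l-C$. Thus $\|Q_{ij}\|_B\ls g_ih_j$, and we sum over $i$ and $j$. \qed

The next result takes the place of \cite[Corollary~4.2]{GKS}.

\begin{theo}\label{th:ell}
There is $\delta_1>0$ with the following property. If two networks
$X,\tilde X$ have the same cell areas and $[U],[\tilde U]\le\delta_1$, then
\[
[U-\tilde U]\ls\|\curl(U-\tilde U)\|_B+\|\theta\|_\infty+\|\tilde\theta\|_\infty .
\]
\end{theo}
{\it Proof.}
Subtracting the two identities (\ref{area}) gives
\[
\dv(U-\tilde U)=-Q(U-\tilde U,U+\tilde U)
-\partial\bigl(\tfrac12(m-\tilde m)+\beta-\tilde\beta\bigr).
\]
By Lemma~\ref{l:Q} and (\ref{diff}), the $B$-norm of the right hand side is
at most $C\delta_1[U-\tilde U]+C\|\theta\|_\infty+C\|\tilde\theta\|_\infty$.
We apply Lemma~\ref{l:lin} and absorb the first term. \qed

\begin{cor}\label{c:unique}
A stationary network with $[U]\le\delta_1$ has $\theta\equiv0$, and it is
determined by its cell areas up to a translation.
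\end{cor}
{\it Proof.}
If $\kappa=0$, then $\theta$ is constant. The averages of $\curl U\in B$
over large balls tend to zero, so (\ref{msin}) forces $\theta=0$ and
$\curl U=0$. Now apply Theorem~\ref{th:ell}. \qed

\section{Governing equations for the angle and the curvature}\label{s:gov}

The computations in this section are valid in our class of solutions.
Indeed, in the coordinates of Proposition~\ref{p:local}, mollifying $\theta$
in time preserves the vertex conditions, and the equation is inserted after
passing to the limit. Test functions $\phi(y,t)$, $y\in\mR^2$, are smooth and
decay exponentially together with their derivatives.

\begin{lem}\label{l:id}
The cell areas are constant in time. For $f\in C^2(\mR)$, with $f$, $f'$ and
$f''$ evaluated at $\theta$, we have
\begin{equation}\label{id}
\frac d{dt}\int_{\Gamma_t}f\phi\,ds=\int_{\Gamma_t}
\bigl\{f\phi_t-(f''+f)\kappa^2\phi+\kappa\nabla\phi\cdot(fN-f'T)\bigr\}\,ds .
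\end{equation}
In particular,
\begin{equation}\label{sin}
\frac d{dt}\int_{\Gamma_t}\phi\sin\theta\,ds=\int_{\Gamma_t}
\bigl\{\phi_t+\nabla^2\phi(T,T)+2\kappa\nabla\phi\cdot N\bigr\}\sin\theta\,ds .
\end{equation}
\end{lem}
{\it Proof.}
Since $\theta$ is continuous, $\frac d{dt}A(c)=-\oint_{\partial c}d\theta=0$.
Along normal trajectories we have $\theta_t=\kappa_s$ and
$(ds)_t=-\kappa^2ds$. The motion of a vertex contributes
$\pm f\phi\sum z\cdot T_e=0$. Integrating $f'\kappa_s\phi$ by parts produces
the vertex terms $\pm f'\phi\sum\kappa_e=0$, and (\ref{id}) follows.

For $f=\sin$ we have $f''+f=0$ and
$\kappa f'\,\nabla\phi\cdot T=(\sin\theta)_s\phi_s$. We integrate by parts
once more, using $\sum T_e=0$ and
$\phi_{ss}=\nabla^2\phi(T,T)+\kappa\nabla\phi\cdot N$. \qed

\begin{lem}\label{l:max}
The norm $\|\theta(t)\|_\infty$ is nonincreasing. If $n\ge2$,
$h=|\theta|^{n/2}$ and $\chi(y,t)\ge0$ is a cut-off function, then
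\begin{equation}\label{cacc}
\frac d{dt}\int_{\Gamma_t}h^2\chi^2\,ds+\int_{\Gamma_t}h_s^2\chi^2\,ds
\ls\int_{\Gamma_t}h^2\bigl(|\nabla\chi|^2+\chi|\chi_t|\bigr)\,ds .
\end{equation}
\end{lem}
{\it Proof.}
Take $f=|\theta|^n$ and $\phi=\chi^2$ in (\ref{id}). The last term is at most
\[
4n|\kappa||\theta|^{n-1}\chi|\nabla\chi|
\le\tfrac12n(n-1)|\theta|^{n-2}\kappa^2\chi^2+16|\theta|^n|\nabla\chi|^2 .
\]
Since $\frac12n(n-1)\ge n^2/4$, we get (\ref{cacc}). Next take
$f=(\pm\theta-\|\theta(t_0)\|_\infty)_+^4$ and $\phi=\exp(-\sqrt{1+|y|^2})$.
The same estimate gives $\frac d{dt}\int f\phi\ls\int f\phi$, so $f$
vanishes for $t\ge t_0$. \qed

For $R\ge1$ and $x_0\in\Gamma_*$ let
$w=\exp(-{\rm dist}_{\Gamma_*}(\cdot,x_0)/R)$. We transfer $w$ to $\Gamma_t$
by the coordinate $(\xi-\xi_e^-)/\lambda_e$. It varies by a bounded factor
on each edge, and
\[
|w_\xi|\le\frac w{R\lambda_e},\qquad
|w_t|\le\frac{|z(p)|+|z(q)|}{R\lambda_e}\,w,\qquad\sum_vw(v)\ls R^2 .
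\]
Integrals involving $w$ are taken with respect to $d\xi$ and summed over all
edges. The first of the following estimates is a weighted form of the
curvature estimate in \cite[Section~6]{GKS}.

\begin{lem}\label{l:curv}
Let $\delta_0$ be small. As long as $1/K\le\lambda_e\le K$ for all $e$, we have
\begin{align}
\frac d{dt}\int w\theta_\xi^2+\int w\theta_{\xi\xi}^2&\le C_K\int w\theta_\xi^2,\label{e1}\\
\frac d{dt}\int w\tan^2\theta+\int w\theta_\xi^2&\le
C_K\|\theta\|_\infty^2\Bigl(1+\frac1R\sum_vw|z|\Bigr).\label{e0}
\end{align}
\end{lem}
{\it Proof.}
Integration by parts and $\theta_t=\cos^2\theta\,\theta_{\xi\xi}$ give
\[
\frac d{dt}\int w\theta_\xi^2=-2\int w\cos^2\theta\,\theta_{\xi\xi}^2
-2\int w_\xi\theta_\xi\theta_t+\int w_t\theta_\xi^2
+\sum_v\pm w\sum_{e\ni v}\bigl(2\theta_\xi\theta_t+\theta_\xi^2\,z\cdot\tau_e\bigr).
\]
At a vertex, $\theta_t+\theta_\xi\,z\cdot\tau_e$ does not depend on $e$, and
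$\sum\theta_\xi=0$. So the inner sum equals $-\sum\theta_\xi^2\,z\cdot\tau_e$.
The last two terms are therefore bounded by
$C\sum_e(\max_ew)\|\theta_\xi\|_{L^\infty(e)}^3$ with an absolute constant $C$.

On each edge the Gagliardo--Nirenberg inequality gives
\[
\|\theta_\xi\|_\infty^3\ls(\osc\theta)\|\theta_{\xi\xi}\|_{L^2}^2+(\osc\theta/\lambda_e)^3 .
\]
Here $\osc\theta\le2\delta_0$ by Lemma~\ref{l:max}, and
$(\osc\theta)^2\le\lambda_e\|\theta_\xi\|_{L^2}^2$. We fix $\delta_0$ so
small that the resulting terms with $\theta_{\xi\xi}$ are at most
$\frac14\int w\theta_{\xi\xi}^2$. Since $2\cos^2\theta\ge\frac32$, Young's
inequality for the term with $w_\xi$ yields (\ref{e1}).

The vertex terms in the next identity vanish because
$\sum\theta_\xi=\sum z\cdot\tau_e=0$:
\[
\frac d{dt}\int w\tan^2\theta=-2\int\frac{w\theta_\xi^2}{\cos^2\theta}
-2\int w_\xi\theta_\xi\tan\theta+\int w_t\tan^2\theta .
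\]
Now (\ref{e0}) follows from Young's inequality and $\int w\le C_KR^2$. \qed

\begin{cor}\label{c:cont}
If $t_{\max}<\infty$, then $\sup_e(\lambda_e+1/\lambda_e)$ is unbounded on
$[0,t_{\max})$.
\end{cor}
{\it Proof.}
Otherwise (\ref{e1}) with $R=1$ and Gronwall's lemma bound
$\sup_e\|\theta_\xi\|_{L^2(e)}$. Since $|\theta|\le\delta_0$,
Proposition~\ref{p:local} then extends the solution. \qed

\section{A priori estimates and global existence}\label{s:apriori}

In this section $X_0$ satisfies (\ref{modulus}), $\e$ is given by
(\ref{dini}), and $\jt=\max\{1,\sqrt t\}$. We fix $t_1<t_{\max}$ and assume
that
\begin{equation}\label{boot}
[U(t)]\le\delta,\qquad\|\theta(t)\|_\infty\le M\omega(\jt)
\quad\mbox{for }t\in[0,t_1],\qquad M\e\le\delta .
\end{equation}
The small constant $\delta\le\delta_1$ and the large constant $M$ will be
chosen in Proposition~\ref{p:decay}. The implicit constants below do not
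depend on them, and all time intervals are intersected with $[0,t_1]$.

Under (\ref{boot}) each edge is $O(\delta)$-close in $C^1$ to a translate of
the corresponding edge of $\Gamma_*$. So $\frac12\le\lambda_e\le2$, and
$\Gamma_t$ is a uniformly bi-Lipschitz image of $\Gamma_*$. Let $I_0=[0,1]$
and $I_j=[4^{j-1},4^j]$ for $j\ge1$. On $I_j$ we have
$\|\theta\|_\infty\le2M\omega(2^j)$.

\subsection{Estimates for the curvature and the vertex velocities}

\begin{lem}\label{l:vel}
Let $R\ge1$, $0<l\le R^2$ and $t_0\ge0$. Then
\[
\int_{t_0}^{t_0+l}\sum_vw|z|\,dt\ls R^2(1+\sqrt l)\,\|\theta(t_0)\|_\infty,\qquad
\sup_e\|\kappa(t_0+1)\|_{L^2(e)}\ls\|\theta(t_0)\|_\infty .
\]
\end{lem}
{\it Proof.}
Put $d=\|\theta(t_0)\|_\infty$, $\eta=\min\{t-t_0,1\}$ and
$E=\int w(\theta_\xi^2+\eta\theta_{\xi\xi}^2)$. On each edge we have
$\|\theta_\xi\|_\infty^2\ls\eta^{-1/2}(\|\theta_\xi\|_{L^2}^2+\eta\|\theta_{\xi\xi}\|_{L^2}^2)$.
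The Cauchy--Schwarz inequality then gives
\begin{equation}\label{zE}
\sum_vw|z|\ls R\,\eta^{-1/4}E^{1/2}.
\end{equation}
We multiply (\ref{e1}) by $\eta$ and add (\ref{e0}) multiplied by a large
constant $L$. The result is
\[
\frac d{dt}\int w(L\tan^2\theta+\eta\theta_\xi^2)+E
\le Cd^2(1+\eta^{-1/4}E^{1/2})\le\tfrac12E+Cd^2\eta^{-1/2}.
\]
Since $\int_{t_0}^{t_0+l}\eta^{-1/2}dt\le2+l$, integration gives
\[
\sup_{[t_0,t_0+l]}\eta\int w\theta_\xi^2+\int_{t_0}^{t_0+l}E\,dt\ls R^2d^2 .
\]
The first claim now follows from (\ref{zE}). The second is the case $R=l=1$.
\qed

\subsection{Decay of the angle}

Write $B_r=B_r(y)\cap\Gamma_t$. For $r\ge1$ the length of $B_r$ is
$O(r^2)$, and it is comparable to $r^2$ if $y\in\Gamma_t$. We also have
\begin{equation}\label{PS}
\inf_{a\in\mR}\int_{B_r}|u-a|^2\ls r^2\int_{B_{Cr}}u_s^2,\qquad
\int_{\Gamma_t}u^4\ls\int_{\Gamma_t}u^2\int_{\Gamma_t}u_s^2 ,
\end{equation}
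the latter for compactly supported $u$. The first inequality and the bound
$\|g\|_{L^2}\ls\|g_s\|_{L^1}$ follow from their counterparts on
$\mathbb{Z}^2$, applied to the vertex values, and from integration along
each edge. The second inequality is this bound for $g=u^2$.

\begin{pr}\label{p:decay}
There are absolute constants $\delta$ and $M$ such that (\ref{boot}) implies
$\|\theta(t)\|_\infty\le\frac12M\omega(\jt)$ on $[0,t_1]$.
\end{pr}
{\it Proof.}
Let $\sigma\in(0,1)$ be a parameter, and let $R=\sqrt t\ge2/\sigma$.

{\it Step 1: dissipation.}
By (\ref{cacc}) with $n=2$ and a cut-off at the scale $r\ge1$, we have
\begin{equation}\label{diss}
\int_{t_0}^{t_0+4r^2}\!\!\int_{B_r}\kappa^2\ls r^2\|\theta(t_0)\|_\infty^2,
\quad\mbox{hence}\quad
\int_{I_j}\int_{B_R}|\kappa|\ls MR^2\,2^j\omega(2^j)
\end{equation}
for all $j$ with $2^j\le2R$. For these $j$ we also have
$2^j\omega(2^j)\le2R\omega(R)$.

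{\it Step 2: averages.}
Fix a smooth $\chi\ge0$ which equals $1$ on the unit disc and vanishes
outside the disc of radius $2$. Let $r=\sigma R$ and $y\in\mR^2$. Let
$\Psi(\cdot,t')$, $t'\le t$, solve
\[
\partial_{t'}\Psi+\tfrac12\Delta\Psi=0,\qquad\Psi(\cdot,t)=r^{-2}\chi((\cdot-y)/r).
\]
By scaling, $|\nabla^i\Psi|\le C_\sigma R^{-2-i}e^{-|\cdot-y|/R}$ for
$i\le3$ and $0\le t'\le t$. From (\ref{sin}) we get
$\int_{\Gamma_t}\Psi\sin\theta\,ds=S_0+S_1+S_2$, where
\begin{gather*}
S_0=\int_{\Gamma_0}\Psi\sin\theta,\qquad
S_1=\int_0^t\!\!\int\sin\theta\,\nabla^2\Psi:(T\otimes T-\tfrac12I),\\
S_2=2\int_0^t\!\!\int\kappa\sin\theta\,\nabla\Psi\cdot N .
\end{gather*}

On $\Gamma_0$ we have $\sin\theta\,ds=\nu_e\cdot U_0'\,dx$. Let
$x_0\in\Gamma_*$ minimize $|X_0-y|$. Since $\sum\nu_e=0$ at the vertices,
\[
S_0=-\sum_e\int_e\nu_e\cdot(U_0-U_0(x_0))\,(\Psi\circ X_0)'\,dx .
\]
By (\ref{modulus}) we have $|U_0(x)-U_0(x_0)|\ls(R+|X_0(x)-y|)\,\omega(R)$,
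so $|S_0|\le C_\sigma\omega(R)$.

For $S_1$ we split the network into the triods centered at the vertices
$p\in\Lambda$. Since $\sum_j\tau_j\otimes\tau_j=\frac32I$, the integral of
$T\otimes T-\frac12I$ over a triod is $O(\delta)$. On each triod we replace
$\sin\theta\,\nabla^2\Psi$ by its value at the center. The error is bounded
by $C\sup|\nabla^2\Psi|\int|\kappa|+C\|\theta\|_\infty\sup|\nabla^3\Psi|$,
with the integral and the suprema taken over the triod. We cover the plane
by discs of radius $R$ and use (\ref{diss}) to find
\begin{align*}
|S_1|&\le C_\sigma M\sum_{2^j\le2R}
\Bigl\{\Bigl(\frac\delta{R^2}+\frac1{R^3}\Bigr)4^j+\frac{2^j}{R^2}\Bigr\}\omega(2^j)
\le C_\sigma M\Bigl(\delta+\frac{\log2R}R\Bigr)\omega(R),\\
|S_2|&\le\frac{C_\sigma M^2}R\sum_{2^j\le2R}2^j\omega(2^j)^2
\le C_\sigma M^2\e\,\omega(R)\le C_\sigma M\delta\,\omega(R).
\end{align*}
Altogether,
\begin{equation}\label{avg}
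\sup_y\Bigl|\int_{\Gamma_t}\Psi\sin\theta\,ds\Bigr|\le\Theta:=
C_\sigma\Bigl(1+M\delta+M\frac{\log2R}R\Bigr)\omega(R).
\end{equation}
After enlarging $C_\sigma$, the same bound holds at each time
$t'\in[t/2,t]$, with the radius $\sigma\sqrt{t'}\ge1$ in place of $r$.

{\it Step 3: mean square.}
For $y\in\Gamma_t$ the integral $\int_{\Gamma_t}\Psi\,ds$ is comparable to
$1$. So (\ref{avg}) and the first inequality in (\ref{PS}), applied to
$u=\sin\theta$, give
\[
\int_{B_r}\theta^2\ls r^2\Theta^2+r^2\int_{B_{Cr}}\kappa^2 .
\]
We sum over a covering of a set $B_R$ with bounded overlap, do the same at
all times in $[t/2,t]$, and use (\ref{diss}). With a constant independent of
$\sigma$, this gives
\begin{equation}\label{L2}
R^{-4}\int_{t/2}^t\int_{B_R}\theta^2\ls\Theta^2+\sigma^2M^2\omega(R)^2 .
\end{equation}

{\it Step 4: supremum.}
Let $Z_i$, $i\ge0$, be cylinders which shrink geometrically from
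$B_R\times[t/2,t]$ to $B_{R/2}\times[3t/4,t]$. Put $h=|\theta|^{2^i}$ and
$J_i=R^{-4}\iint_{Z_i}h^2$. Let $\chi_i$ be a cut-off function for $Z_{i+1}$
in $Z_i$ with $|\nabla\chi_i|^2+|\partial_t\chi_i|\ls4^iR^{-2}$. By
(\ref{cacc}),
\[
\sup_{[t/2,t]}\int(h\chi_i)^2+\iint(h\chi_i)_s^2\ls4^iR^2J_i .
\]
The second inequality in (\ref{PS}) gives $J_{i+1}\ls16^iJ_i^2$. Hence
$J_i^{2^{-i}}\ls J_0$ for all $i$, and $\theta^2\ls J_0$ on the smallest
cylinder. By (\ref{L2}) we conclude that
\[
\|\theta(t)\|_\infty\le
\Bigl\{C_\sigma\Bigl(1+M\delta+M\frac{\log2R}R\Bigr)+C\sigma M\Bigr\}\omega(R).
\]

We first choose $\sigma$ with $C\sigma\le\frac18$ and then $\delta$ with
$C_\sigma\delta\le\frac18$. Next we choose $R_1\ge2/\sigma$ such that
$C_\sigma R^{-1}\log2R\le\frac18$ for $R\ge R_1$, and finally
$M=\max\{8C_\sigma,4R_1\}$. This proves the claim for $\jt\ge R_1$. For
$\jt\le R_1$, Lemma~\ref{l:max} gives
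$\|\theta(t)\|_\infty\le2\omega(1)\le2R_1\omega(\jt)$. \qed

\subsection{Control of the displacement}

From now on $\delta$ and $M$ are fixed. We set
\[
\tilde\omega_k=\sum_{j\le k}2^{j-k}\omega(2^j),\qquad\mbox{so that}\qquad
\omega(2^k)\le\tilde\omega_k,\quad\sum_k\tilde\omega_k\le2\e .
\]

\begin{lem}\label{l:curl}
We have $[U_0]\ls\e$. Under (\ref{boot}),
\[
\|P_k\curl U(t)\|_\infty\ls\min\{\tilde\omega_k,\ \omega(\jt)\}.
\]
\end{lem}
{\it Proof.}
The operators $P_kD$ and $P_k\curl$ annihilate constants, and their kernels
are bounded by $C2^{-3k}(1+2^{-k}|x|)^{-4}$. By (\ref{modulus}) they map
$U_0$ to sequences of size $O(\omega(2^k))$. The same bound holds for the
low frequency remainder $(I-\sum_{j\le k}P_j)DU_0$, which therefore tends to
zero. This gives $[U_0]\ls\e$.

The bound by $\omega(\jt)$ follows from (\ref{msin}) and (\ref{boot}), and
it settles the case $2^k\le\jt$. If $2^k>\jt$, we write
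$U(t)=U_0+\int_0^tz$ at the vertices. Lemma~\ref{l:vel} with $R=2^k$ shows
that the interval $I_j$, $j\le k$, contributes at most
$C2^{-3k}\cdot4^k2^j\omega(2^j)$ to $\|P_k\curl U(t)\|_\infty$. The sum over
$j$ is $C\tilde\omega_k$. \qed

\begin{theo}\label{th:global}
There is $\e_0>0$ such that, if $\e\le\e_0$, then $t_{\max}=\infty$,
(\ref{boot}) holds for all $t_1$, and $[U(t)]\ls\e$ for all $t\ge0$.
\end{theo}
{\it Proof.}
The vertex displacement $U(t)-U_0$ is continuous in $t$ in the supremum
norm. Hence $[U(t)]$ is finite and continuous, and so is
$\|\theta(t)\|_\infty$. For small $\e_0$ the inequalities (\ref{boot}) are
strict at $t=0$.

Suppose that they hold on $[0,t_1]$. The networks $X(t)$ and $X_0$ have the
same cell areas by Lemma~\ref{l:id}. So Theorem~\ref{th:ell} and
Lemma~\ref{l:curl} give $[U(t)]\le[U_0]+[U(t)-U_0]\le C\e$. We choose
$\e_0$ with $C\e_0\le\delta/2$. Together with Proposition~\ref{p:decay},
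this improves both bounds in (\ref{boot}) by the factor $\frac12$. They
therefore hold on $[0,t_{\max})$, and Corollary~\ref{c:cont} gives
$t_{\max}=\infty$. \qed

\section{Stability of the honeycomb}\label{s:stab}

For $e=[p,q]$ we call $d_eX=X(q)-X(p)$ the edge vector of $X$.

\begin{theo}\label{th:stable}
There are absolute constants $\e_0,C>0$ with the following property. Let
$X_0$ be admissible and satisfy (\ref{modulus}) with
$\e=\sum_k\omega(2^k)\le\e_0$. Then the solution exists and is embedded for
all $t\ge0$, and for every edge $e$
\[
|d_eX(t)-\tau_e|\le C\e,\qquad
\|\theta(t)\|_\infty+\|\kappa(t+1)\|_{L^2(e)}\le C\omega(\jt).
\]
Moreover, there is a stationary network $X_\infty$, with the same cell areas
as $X_0$, such that
\[
\sup_e|d_eX(t)-d_eX_\infty|\le C\sum_{k\ge0}\min\{\tilde\omega_k,\ \omega(\jt)\}
\longrightarrow0\qquad\mbox{as }t\to\infty .
\]
Up to translations, $X_\infty$ is the only stationary network with these
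areas and $[U]\le\delta_1$.
\end{theo}
{\it Proof.}
The first part follows from Theorem~\ref{th:global} and Lemma~\ref{l:vel}.
For $t'\ge t$, Theorem~\ref{th:ell} and Lemma~\ref{l:curl} give
\[
[U(t')-U(t)]\ls\omega(\jt)+\sum_k\min\{\tilde\omega_k,\ \omega(\jt)\}.
\]
The first term is the summand with $k=0$. The sum tends to zero by dominated
convergence. So $U(t)$ converges, modulo constants, to a vertex field
$U_\infty$ with $[U_\infty]\ls\e$. By (\ref{msin}) this field has $m=0$.
Joining its vertices by segments thus gives a stationary network. Since
$\theta\to0$, the cell areas pass to the limit in (\ref{area}). Uniqueness
is Corollary~\ref{c:unique}. \qed

We say that a network is $N$-periodic if $U$ is invariant under $N\Lambda$.
From here on $N$ denotes this integer.

\begin{cor}\label{c:cases}
There is an absolute constant $c_0>0$ such that Theorem~\ref{th:stable}
applies to an admissible $X_0$ in each of the following cases.
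\begin{itemize}
\item[(i)] $\eta:=\|U_0\|_\infty+\|U_0'\|_\infty\le c_0$. In this case
$\|\theta(t)\|_\infty\ls\eta(1+t)^{-1/2}$, and the edge vectors converge at
the rate $\eta(1+t)^{-1/2}\log(2+t)$.
\item[(ii)] For some $\alpha\in[0,1)$, (\ref{modulus}) holds with
$\omega(R)=c_0(1-\alpha)R^{\alpha-1}$.
\item[(iii)] $X_0$ is $N$-periodic, $N\ge2$, and $\|U_0'\|_\infty\le c_0/\log N$.
\end{itemize}
\end{cor}
{\it Proof.}
In (i) take $\omega=2\eta/R$, so that $\tilde\omega_k=2\eta(k+1)2^{-k}$. In
(ii) we have $\e\ls c_0$. In (iii) take
$\omega=C\|U_0'\|_\infty\min\{1,N/R\}$, so that $\e\ls\|U_0'\|_\infty\log N$.
\qed

\section{Instability for uniformly small strain}\label{s:unstab}

By a {\it configuration} we mean a map $Y$ from the vertices to $\mR^2$ such
that $Y-{\rm id}$ is $N$-periodic and $d_eY=\ell_e\tau_e$ for all $e$. The
numbers $\ell_e$ may have either sign. We write ${\cal A}_Y(c)$ for the
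signed area of the polygon formed by the vertices of the cell $c$.

\begin{lem}\label{l:alt}
Let $X_0$ be admissible and $N$-periodic, with cell areas $A$. If there is
no configuration with ${\cal A}_Y=A$ and all $\ell_e\ge0$, then
$t_{\max}<\infty$, and the length of the shortest edge has limit inferior
zero as $t\to t_{\max}$.
\end{lem}
{\it Proof.}
Take $f=1$ in (\ref{id}) and a function $\phi$ whose translates by
$N\Lambda$ sum to one. This shows that the length per period decreases at
the rate $\int\kappa^2ds$.

Suppose that $t_{\max}=\infty$. Then $\int\kappa^2ds\to0$ along a sequence
of times, and so $\osc\theta\to0$. The sum of $\curl U$ over a period
vanishes. By (\ref{msin}), $\theta$ has a zero, and hence
$\|\theta\|_\infty\to0$. Along a subsequence the edge vectors converge to
those of a configuration with $\ell_e\ge0$, and the areas are conserved.
This contradicts the hypothesis.

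So $t_{\max}<\infty$. The edge lengths are bounded above, and
Corollary~\ref{c:cont} gives the last assertion. \qed

Configurations can be generated by potentials, as for power diagrams
\cite{Au}. Let $\psi-\frac12|y|^2$ be $N\Lambda$-periodic. Define $Y(v)$ as
the gradient of the affine function which agrees with $\psi$ at the three
cell centers next to $v$. If $c,c'$ are the cells on the two sides of
$e=[p,q]$, then $(c'-c)\cdot Y=\psi(c')-\psi(c)$ at both ends of $e$. Since
$c'-c=\pm\sqrt3\,\nu_e$, the map $Y$ is a configuration, and
\begin{equation}\label{ell}
\ell_e=\tfrac23\bigl(\psi(p-\tau_e)+\psi(q+\tau_e)-\psi(c)-\psi(c')\bigr).
\end{equation}
Where $\psi$ is quadratic with Hessian $S$, the edges in the direction
$\tau_j$ have the same $\ell_j$, and
\begin{equation}\label{MA}
\ell_j=\tfrac12\bigl(3S(\tau_j,\tau_j)-S(\nu_j,\nu_j)\bigr),\qquad
{\cal A}_Y=\tfrac{\sqrt3}2(\ell_1\ell_2+\ell_2\ell_3+\ell_3\ell_1)=A_*\det S .
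\end{equation}
Prescribing the areas is thus a discrete Monge--Amp\`ere equation. We will
construct a solution with nearly constant areas for which some $\ell_e$ are
negative.

\begin{theo}\label{th:unstable}
For every sufficiently large $N$ there is an admissible $N$-periodic network
with smooth edges and
\[
\|U_0^{(j)}\|_\infty\le C_j/\log N\qquad\mbox{for all }j\ge1,
\]
where $C_j$ depends only on $j$, for which $t_{\max}<\infty$ and the length
of the shortest edge has limit inferior zero as $t\to t_{\max}$.
\end{theo}
{\it Proof.}
Put $\eta=1/\log N$ and $R=\frac12N^{3/4}$. We choose a smooth function
$b:\mR^2\to[0,\log2]$ of $\eta\log|y|$ such that
\[
b=\log2\ \mbox{ for }|y|\le R,\qquad b=0\ \mbox{ for }|y|\ge N/2,\qquad
|y|^j|\nabla^jb|\ls\eta\ \mbox{ for }j=1,2,3 .
\]

{\it Step 1: the initial network.}
Let $\psi=\frac12(e^{-b}y_1^2+e^by_2^2)$. Then
\begin{equation}\label{hess}
\nabla^2\psi=\diag(e^{-b},e^b)+O(\eta),\qquad|\nabla^3\psi|\ls\eta/R .
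\end{equation}
Let $\Phi$ be the time one map of the vector field
$(\partial_2H,-\partial_1H)$ with $H=b\,y_1y_2$. It preserves area. The
gradient of this field is $\diag(b,-b)+O(\eta)$, and its second derivatives
are $O(1/R)$. Along its trajectories, and also under $\nabla\psi$, the
modulus $|y|$ changes by a bounded factor, so $b$ changes by $O(\eta)$.
Hence $\nabla\Phi=\diag(e^b,e^{-b})+O(\eta)$, and $F=\Phi\circ\nabla\psi$
satisfies
\[
\nabla F=I+O(\eta),\qquad|\nabla^2F|\ls1/R,\qquad\det\nabla F=\det\nabla^2\psi .
\]
The functions $F-{\rm id}$ and $\psi-\frac12|y|^2$ vanish for $|y|\ge N/2$,
and we extend them $N\Lambda$-periodically.

We set $X_0=F$ at the vertices, and on $e=[p,q]$ we put
\[
U_0(p+x\tau_e)=U_0(p)+\varrho(x)\,(U_0(q)-U_0(p)).
\]
Here $\varrho$ is smooth, vanishes near $0$ and satisfies
$\varrho(1-x)=1-\varrho(x)$. Near each vertex $X_0$ is a translation, so
(\ref{young}) holds. Also $\|U_0^{(j)}\|_\infty\le C_j\eta$ for $j\ge1$.
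Each edge is symmetric about the midpoint of its chord, so $\beta_e=0$. The
cell areas are therefore
\[
A(c)=A_*\det\nabla F(c)+O(1/R).
\]
Let $Y$ be the configuration generated by $\psi$, with numbers $\ell_e$. By
(\ref{MA}), (\ref{hess}) and Taylor's formula,
\begin{equation}\label{err}
E:=A-{\cal A}_Y=O(1/R).
\end{equation}
Moreover, the three edges at a vertex have
\begin{equation}\label{lengths}
(\ell_1,\ell_2,\ell_3)=\bigl(\tfrac12(3e^{-b}-e^b),\,e^b,\,e^b\bigr)+O(\eta).
\end{equation}
In the disc $|y|\le R/2$ we have exactly $\ell_1=-\frac14$.

{\it Step 2: comparison.}
In view of Lemma~\ref{l:alt}, assume for a contradiction that $\tilde Y$ is
a configuration with ${\cal A}_{\tilde Y}=A$ and all $\tilde\ell_e\ge0$. Let
$W=\tilde Y-Y$. If $c,c'$ are the cells on the two sides of $e$, then
$(c'-c)\cdot W$ has the same value at both ends of $e$. These values sum to
zero around each vertex. Hence they equal $u(c')-u(c)$ for a function $u$ of
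the cells. After a translation of $\tilde Y$ we may assume that $u$ is
periodic with mean zero. Then $W$ is obtained from $u$ in the same way as
$Y$ is from $\psi$.

Since the area is quadratic,
\[
E(c)=\oint_{\partial c}W\wedge d\Bigl(\frac{Y+\tilde Y}2\Bigr)
=\frac1{2\sqrt3}\sum_{e\subset\partial c}(\ell_e+\tilde\ell_e)\,(u(c')-u(c)).
\]
We multiply by $u(c)$ and sum over one period. With $u_e=u(c')-u(c)$ and
$\tilde\ell_e\ge0$ we find
\[
\sum_e\ell_eu_e^2\ls\|E\|_{\ell^2}\|u\|_{\ell^2}.
\]
At a vertex $p\in\Lambda$ the three differences $u_e$, taken in cyclic
order, sum to zero. So $u_1^2\le2(u_2^2+u_3^2)$. The leading terms in
(\ref{lengths}) satisfy $\ell_1\ge-\frac14$ and $\ell_2,\ell_3\ge1$. For
large $N$ it follows that $\sum_{e\ni p}\ell_eu_e^2\ge\frac17\sum_{e\ni p}u_e^2$.
Poincar\'e's inequality $\|u\|_{\ell^2}\ls N\|Du\|_{\ell^2}$ and (\ref{err})
now give
\begin{equation}\label{Du}
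\|Du\|_{\ell^2}\ls N\|E\|_{\ell^2}\ls N^2/R .
\end{equation}

{\it Step 3: contradiction.}
Let $\chi\ge0$ be a cut-off function which equals $1$ for $|y|\le R/4$,
vanishes for $|y|\ge R/2$, and satisfies $|\nabla\chi|\ls1/R$. Then
$\|D\chi\|_{\ell^2}\ls1$. By (\ref{ell}), $\tilde\ell_e-\ell_e$ is a second
difference of $u$. It is at least $\frac14$ on the edges $e=[p,p+\tau_1]$
with $\chi(p)\ne0$. Summation by parts and (\ref{Du}) yield
\[
R^2\ls\sum_{p\in\Lambda}\chi(p)\,(\tilde\ell-\ell)_{[p,p+\tau_1]}
\ls\|D\chi\|_{\ell^2}\|Du\|_{\ell^2}\ls N^2/R .
\]
Since $R^3=\frac18N^{9/4}$, this is impossible for large $N$. \qed

Combining the two theorems, we obtain the size of the basin of attraction.

\begin{cor}
Let $r_N$ be the supremum of all $r\le\delta_0/2$ such that the flow of
every admissible $N$-periodic network with $\|U_0'\|_\infty\le r$ exists for
all time. Then, for large $N$,
\[
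\frac{c_0}{\log N}\le r_N\le\frac{C_1}{\log N}.
\]
In the plane, no smallness condition on finitely many derivatives
$U_0',\dots,U_0^{(j)}$ in the supremum norm prevents the collapse of an
edge. The factor $1-\alpha$ in Corollary~\ref{c:cases}\,(ii) is of the
optimal order as $\alpha\to1$.
\end{cor}
{\it Proof.}
The first two statements follow from Corollary~\ref{c:cases}\,(iii) and
Theorem~\ref{th:unstable}. For the last one take
$N=\lceil e^{1/(1-\alpha)}\rceil$. If $|x-x'|\le R$ and $R\ge1$, the network
of Theorem~\ref{th:unstable} satisfies
\[
|U_0(x)-U_0(x')|\ls\frac{\min\{R,N\}}{\log N}\ls(1-\alpha)R^\alpha ,
\]
and also $\|U_0'\|_\infty\ls1-\alpha$. \qed

\end{document}
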